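# Curvature-homogeneous indefinite Einstein metrics beyond dimension four

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Following Singer [17], we call a pseudo-Riemannian manifold $(M,g)$ *$k$-curvature-homogeneous* if any two of its tangent spaces are related by a linear isometry preserving $R,\nabla R,\dots,\nabla^kR$. For $k=0$ one says *curvature-homogeneous*. Local homogeneity implies all these conditions. Takagi [18] and Ferus, Karcher and Münzner [10] found curvature-homogeneous Riemannian metrics which are not locally homogeneous.

For Einstein metrics in dimension four the situation is much more rigid. Derdzinski [8] proved that, in any signature, a curvature-homogeneous Einstein four-manifold with a complex-diagonalizable curvature operator is locally homogeneous. Diagonalizability is automatic for Riemannian metrics. In the indefinite case it cannot be dropped, as Brans's metrics of Petrov type III show [2].

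We answer, for all indefinite signatures, the question whether this theorem persists in higher dimensions. It does not, and it fails in two independent ways.

First, the dimension restriction is sharp. In **every dimension $n\ge5$ and every indefinite signature**, there is an infinite-dimensional family of curvature-homogeneous Einstein metrics which have a complex-diagonalizable curvature operator and are not locally homogeneous (Theorem 6.1).

The curvature of those metrics still singles out a null direction, and one might hope to restore rigidity by excluding this, or by controlling several derivatives of $R$. Our main result, Theorem 5.1, shows that doing both does not suffice. **For every $k$ there is a geodesically complete Ricci-flat Lorentzian metric which is $k$-curvature-homogeneous and not locally homogeneous, although its curvature operator is complex-diagonalizable and its curvature tensor has a closed orbit and a compact stabilizer.** The construction turns minimal isometric immersions of $\mathbf R^3$ into spheres into Ricci-flat metrics.

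Gilkey and Nikčević [12] constructed, for all $k$, complete Ricci-flat $k$-curvature-homogeneous metrics which are not locally homogeneous. Theirs have neutral signature, and all their scalar curvature invariants vanish. Milson and Pelavas [14] treated higher-order curvature homogeneity of Lorentzian four-manifolds. The metrics of Theorem 5.1 are inhomogeneous relatives of Petrov's homogeneous vacuum metric (see [8], [11]), whose homogeneous generalizations are studied in [16]. The Lorentzian metrics used for Theorem 6.1 in dimensions five and six are special members of known Einstein families, due to Coley, Fuster and Hervik [5] and to Hervik [13]. What we add there is the choice of these members and the proof of their properties.

The Riemannian problem in dimensions $n\ge5$ is not settled here; see §7.

Sections 2–4 describe the Ricci-flat metrics. The theorems are stated in sections 5 and 6 and proved in sections 8–12.

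## §1. Preliminaries

Our sign convention is $R(X,Y)=\nabla_Y\nabla_X-\nabla_X\nabla_Y+\nabla_{[X,Y]}$. The *curvature operator* is the self-adjoint operator on bivectors given by
$$\langle R(X\wedge Y),Z\wedge W\rangle=R(X,Y,Z,W)=g(R(X,Y)Z,W),$$
where $\langle X\wedge Y,Z\wedge W\rangle=g(X,Z)g(Y,W)-g(X,W)g(Y,Z)$. It is *complex-diagonalizable* if its complexification is diagonalizable. We identify $X\wedge Y$ with the endomorphism $Z\mapsto g(X,Z)Y-g(Y,Z)X$. A dot always denotes a Euclidean inner product.

A *scalar invariant of order at most $k$* is a linear combination, with constant coefficients, of complete contractions of tensor products of $R,\dots,\nabla^kR$. Such invariants are constant on a $k$-curvature-homogeneous manifold.

We call a curvature tensor $R$ at a point *stable* if the map $\gamma\mapsto\gamma R$, defined on the orthogonal group of the tangent space, is proper. Its orbit is then closed and its stabilizer is compact.

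**Remark 1.1.** Riemannian curvature tensors are always stable. A stable Lorentzian curvature tensor cannot be of type II, or more special, in the sense of [6], since for those types it has a limit along a one-parameter group of boosts.

## §2. Metrics with a flat base

Let $V$ be a real vector space and $G(x)$, $x\in\mathbf R^m$, a smooth family of nondegenerate symmetric bilinear forms on $V$. On $\mathbf R^m\times V$ consider the metric $g=|dx|^2+G(x)$, and set
$$S_i=\tfrac12G^{-1}\partial_iG,\qquad P_{ij}=\partial_iS_j+S_iS_j.$$
The $S_i$ are $G$-self-adjoint, and $\partial_iS_j-\partial_jS_i=-2[S_i,S_j]$. For $E,E'\in V$, viewed as constant vector fields,
$$\nabla_{\partial_i}\partial_j=0,\qquad \nabla_{\partial_i}E=\nabla_E\partial_i=S_iE,\qquad \nabla_EE'=-\sum_i g(S_iE,E')\,\partial_i.\tag{1}$$
Hence $R(\partial_i,E)\partial_j=-P_{ij}E$ and $R(\partial_i,\partial_j)E=[S_i,S_j]E$. The components of $R$ with no arguments in $V$, or an odd number of them, vanish. Computing $R(E,E')$ from (1) as well, we get
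$$\begin{aligned}
R(\partial_i\wedge E)&=-\sum_j\partial_j\wedge P_{ij}E,\\
R(E\wedge E')&=-\sum_iS_iE\wedge S_iE'+\sum_{i<j}g([S_i,S_j]E,E')\,\partial_i\wedge\partial_j.
\end{aligned}\tag{2}$$
Contraction gives $\operatorname{Ric}(\partial_i,E)=0$ and the standard formulae
$$\operatorname{Ric}(\partial_i,\partial_j)=-\operatorname{tr}P_{ij},\qquad \operatorname{Ric}(E,E')=-\sum_i g\big((\partial_iS_i+(\operatorname{tr}S_i)S_i)E,E'\big).\tag{3}$$

## §3. The Ricci-flat case

Let $u:\mathbf R^3\to\mathbf R^N$ be a minimal isometric immersion into the unit sphere. With subscripts denoting partial derivatives, this means
$$u\cdot u=1,\qquad u_i\cdot u_j=\delta_{ij},\qquad \sum_i u_{ii}=-3u.\tag{4}$$
Call a vector of $\mathbf R^N$ *normal* at $x$ if it is orthogonal to $u,u_1,u_2,u_3$ there. By (4), the vectors $b_{ij}=u_{ij}+\delta_{ij}u$ are normal. Differentiating $u_{ij}\cdot u_k=0$ shows that $u_{ij}\cdot u_{kl}$ is totally symmetric. Therefore
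$$\sum_i b_{ii}=0,\qquad \sum_j b_{ij}\cdot b_{jk}=2\delta_{ik}.\tag{5}$$

Let $a_1,\dots,a_4$ be the vectors $(\pm1,\pm1,\pm1)/\sqrt2$ with an even number of minus signs. They satisfy
$$\sum_r a_r=0,\qquad \sum_r a_r\otimes a_r=2\operatorname{Id},\qquad |a_r|^2=3/2.\tag{6}$$
On $\mathbf R^3\times\mathbf R^4\times\mathbf R^N$, with coordinates $(x,y,z)$, define
$$g_u=|dx|^2+\sum_{r=1}^4e^{2a_r\cdot x}dy_r^2+|dz|^2-2\,(u(x)\cdot dz)^2.\tag{7}$$
This metric is Lorentzian, and $u$, viewed as a vector field tangent to $\mathbf R^N$, is unit timelike. We write $Y_r=e^{-a_r\cdot x}\partial/\partial y_r$.

**Lemma 3.1.** *The metric $g_u$ is Ricci-flat and geodesically complete.*

*Proof.* We apply §2 with $V=\mathbf R^4\times\mathbf R^N$. On $\mathbf R^N$ the matrix $G=1-2uu^T$ is its own inverse, so that $S_i=uu_i^T-u_iu^T$ there. For normal $\nu$ we obtain
$$\begin{aligned}
S_iu&=-u_i,& S_iu_k&=\delta_{ik}u,& S_i\nu&=0,& S_iY_r&=a_{ri}Y_r,\\
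P_{ij}u&=-\delta_{ij}u-b_{ij},& P_{ij}u_k&=-\delta_{ik}u_j,& P_{ij}\nu&=(b_{ij}\cdot\nu)u,& P_{ij}Y_r&=a_{ri}a_{rj}Y_r.
\end{aligned}\tag{8}$$
By (6), $\operatorname{tr}S_i=0$ and $\operatorname{tr}P_{ij}=-2\delta_{ij}+2\delta_{ij}=0$. By (4), $\sum_i\partial_iS_i=\sum_i(uu_{ii}^T-u_{ii}u^T)=0$. Thus $\operatorname{Ric}=0$ by (3).

Along a geodesic the momenta $(p,q)=G(x)(\dot y,\dot z)$ are constant, and so is
$$|\dot x|^2+\sum_re^{-2a_r\cdot x}p_r^2+|q|^2-2(u\cdot q)^2.$$
Since $(u\cdot q)^2\le|q|^2$, the velocity $\dot x$ is bounded. On a bounded parameter interval $x$ is then bounded, and so is $(\dot y,\dot z)=G(x)^{-1}(p,q)$. The geodesic therefore stays in a compact subset of the tangent bundle on such an interval, which gives completeness. ∎

## §4. The curvature operator

**Lemma 4.1.** *At each point, the curvature operator of $g_u$ is complex-diagonalizable and the curvature tensor is stable. The orthogonal projection onto the timelike line $\mathbf Ru$ is a polynomial tensor expression in $R$, with coefficients depending only on the eigenvalues of the curvature operator.*

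*Proof.* Put $\beta_i=\sum_j\partial_j\wedge b_{ij}$ and $v_r=\sum_ia_{ri}u_i$. By (8), $[S_i,S_j]u=0$, and $[S_i,S_j]$ preserves $\mathbf R^N$. So (2), (5), (6) and (8) give, for normal $\nu$,
$$\begin{aligned}
R(\partial_i\wedge u)&=\partial_i\wedge u+\beta_i,& R\beta_i&=-2\,\partial_i\wedge u,\\
R(u\wedge Y_r)&=v_r\wedge Y_r,& R(v_r\wedge Y_r)&=-\tfrac32\,u\wedge Y_r,\\
R(u\wedge u_k)&=-u\wedge u_k,& R(u\wedge\nu)&=0.
\end{aligned}\tag{9}$$
The bivectors occurring in (9) span an $R$-invariant space $\mathcal B$. On $\mathcal B$, the operator $R$ is annihilated by the polynomial
$$\tau(\tau+1)(\tau^2-\tau+2)(\tau^2+\tfrac32),$$
which has simple roots.

The space $\mathcal B$ contains the negative definite space $u\wedge u^\perp$, whose orthogonal complement $\Lambda^2u^\perp$ is positive definite. Hence $\mathcal B^\perp$ is a positive definite invariant complement of $\mathcal B$. On it the self-adjoint operator $R$ is diagonalizable with real eigenvalues. This proves complex-diagonalizability.

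It also shows that the kernel of $R^2+\frac32$ is spanned by the eight mutually orthogonal non-null bivectors $u\wedge Y_r$ and $v_r\wedge Y_r$. The orthogonal projection $\Pi$ onto this kernel is a real polynomial in $R$, with coefficients determined by the eigenvalues.

The Ricci contraction of the projection onto a non-null decomposable bivector is the projection onto the corresponding plane. By (6), the Ricci contraction $A$ of $\Pi$ therefore equals $4$ on $\mathbf Ru$, $2$ on $\operatorname{Span}\{Y_r\}$, $4/3$ on $\operatorname{Span}\{u_i\}$, and $0$ on the orthogonal complement of these spaces. So the projection $\pi$ onto $\mathbf Ru$ is a fixed polynomial in $A$.

Finally, let $\gamma_l$ be Lorentz transformations with $\gamma_lR$ bounded. Then $\gamma_l\pi\gamma_l^{-1}$ is bounded, hence so is $\gamma_lu$. As $u$ is timelike, the $\gamma_l$ lie in a compact set. This proves stability. ∎

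## §5. The main theorem for the Lorentzian case

The following theorem is proved in §10.

**Theorem 5.1.** *For every integer $k\ge0$ there is a real-analytic, geodesically complete, Ricci-flat Lorentzian metric $g$ on $\mathbf R^{4k+19}$ with the following properties.*

(a) *The curvature operator is complex-diagonalizable, and the curvature tensor is stable, at every point.*

(b) *The metric $g$ is $k$-curvature-homogeneous. In fact, at each point $R,\nabla R,\dots,\nabla^kR$ agree, under a linear isometry, with the corresponding tensors of one fixed homogeneous Ricci-flat metric.*

(c) *Some scalar invariant of order at most $k+1$ is nonconstant on every nonempty open set. In particular, no open submanifold is locally homogeneous.*

Thus no dimension-independent order of curvature homogeneity forces local homogeneity, even among complete vacuum metrics satisfying (a).

## §6. The sharp dimension in all indefinite signatures

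The next theorem is proved in §§11–12.

**Theorem 6.1.** *In every dimension $n\ge5$ and every indefinite signature there exist curvature-homogeneous Einstein metrics which have a complex-diagonalizable curvature operator and are not locally homogeneous. Their local isometry types depend on an arbitrary function of one variable, modulo a finite-dimensional group.*

Einstein three-manifolds have constant curvature. Together with Derdzinski's four-dimensional theorem quoted in §0, this gives a complete answer for indefinite metrics.

**Corollary 6.2.** *Fix an indefinite signature in dimension $n\ge3$. All curvature-homogeneous Einstein metrics of that signature with a complex-diagonalizable curvature operator are locally homogeneous if and only if $n\le4$.*

## §7. The Riemannian case

We do not know whether curvature-homogeneous Riemannian Einstein manifolds of dimension $n\ge5$ must be locally homogeneous. Neither construction carries over. The metric (7) relies on $1-2uu^T$ being an involution, and the metrics of §§11–12 use null coordinates.

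Theorem 5.1 does restrict the form of a possible proof. Riemannian curvature tensors are always diagonalizable and stable, and these two properties together do not suffice. In particular, there is no higher-dimensional version of the argument in [8], which treats all signatures at once.

## §8. Osculating spaces and nullity

For $u$ satisfying (4), let $\mathcal O_j(x)\subset\mathbf R^N$ be the span of the partial derivatives of $u$ at $x$ of orders $0,\dots,j$. Let $\mathcal O_j^\perp$ be its Euclidean orthogonal complement in $\mathbf R^N$. Let $\mathcal K_j$ be the space of tangent vectors which annihilate all the tensors $R,\dots,\nabla^jR$ of $g_u$ when inserted as the last curvature argument.

**Lemma 8.1.** *If $\mathcal O_2,\dots,\mathcal O_{k+2}$ have constant dimensions, then $\mathcal K_j=\mathcal O_{j+2}^\perp$ at every point, for $0\le j\le k+1$.*

*Proof.* A vector $X\in\mathcal K_0$ is annihilated by every bivector in the image of $R$. By (9), this image contains $\partial_i\wedge u$, $u\wedge Y_r$, $u\wedge u_i$ and $\beta_i$. The first three types force $X$ to be a normal vector in $\mathbf R^N$, and the last gives $X\cdot b_{ij}=0$. Conversely, if $X\in\mathcal O_2^\perp$, then $S_iX=P_{ij}X=0$, and $X\in\mathcal K_0$ by (2).

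Suppose that $\mathcal K_j=\mathcal O_{j+2}^\perp$ for some $j\le k$. This is a vector bundle, so any of its elements extends to a local section $X$ depending only on $x$. Differentiating $(\nabla^iR)(\dots,X)=0$ gives
$$(\nabla_Z\nabla^iR)(\dots,X)=-(\nabla^iR)(\dots,\nabla_ZX),\qquad i\le j.$$
Thus $X$ lies in $\mathcal K_{j+1}$ at a point exactly when $\nabla_ZX\in\mathcal K_j$ there for all $Z$.

Since $S_iX=0$, (1) gives $\nabla_EX=0$ for $E\in V$, and $\nabla_{\partial_i}X=\partial_iX$. For multi-indices $|\mu|\le j+2$ we have $\partial_iX\cdot\partial^\mu u=-X\cdot\partial_i\partial^\mu u$. So the condition says precisely that $X\in\mathcal O_{j+3}^\perp$. ∎

## §9. A minimal immersion with congruent jets

As in the work of do Carmo and Wallach [9], we control an immersion through the kernel $u(x)\cdot u(x')$. For the shape of formula (10) below, compare the helicoidal immersions of Choe and Hoppe [4].

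Fix an integer $p\ge3$ and write $\xi_\theta=(\cos\theta,\sin\theta)$. For $\sigma\in\{0,1\}$ let
$$\Theta_\sigma=\{(2j+\sigma)\pi/(2p):\ 0\le j<2p\}.$$
Define $\Phi_\sigma:\mathbf R^2\to\mathbf R^{2p}$ to have the components
$$p^{-1/2}\cos(\sqrt2\,w\cdot\xi_\theta),\qquad p^{-1/2}\sin(\sqrt2\,w\cdot\xi_\theta),\qquad\theta\in\Theta_\sigma\cap[0,\pi).$$
Writing $x=(s,w)\in\mathbf R\times\mathbf R^2$, we define two maps into $\mathbf R^{4p}$:
$$u(s,w)=\big(\cos s\;\Phi_0(w),\ \sin s\;\Phi_1(w)\big),\qquad \hat u(s,w)=\big(\cos s\;\Phi_0(w),\ \sin s\;\Phi_0(w)\big).\tag{10}$$

**Lemma 9.1.** *Both maps satisfy* (4). *Moreover:*

(i) *For $|\mu|,|\mu'|\le p-1$, the functions $\partial^\mu u\cdot\partial^{\mu'}u$ and $\partial^\mu\hat u\cdot\partial^{\mu'}\hat u$ are equal and constant.*

(ii) *For the map $u$, one has $\mathcal O_p(s,w)=\mathbf R^{4p}$ if and only if $\sin2s\ne0$.*

*Proof.* We have $\Phi_\sigma(w)\cdot\Phi_\sigma(w')=J_\sigma(w-w')$, where $J_\sigma(w)$ is the average of $\exp(i\sqrt2\,w\cdot\xi_\theta)$ over $\theta\in\Theta_\sigma$. The average of $e^{il\theta}$ over $\Theta_\sigma$ is zero for $0<|l|<2p$. So through degree $2p-1$ the Taylor series at $0$ of both $J_0$ and $J_1$ agree with that of the average over the whole circle, which begins with $1-|w|^2/2$. Now
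$$\begin{aligned}
\hat u(x)\cdot\hat u(x')&=\cos(s-s')\,J_0(w-w'),\\
u(x)\cdot u(x')&=\hat u(x)\cdot\hat u(x')+\sin s\,\sin s'\,(J_1-J_0)(w-w').
\end{aligned}$$
Differentiating at most $2p-2$ times and setting $x'=x$, we obtain (i) and the first two equations in (4). The third equation holds since the Laplacian of $\Phi_\sigma$ is $-2\Phi_\sigma$.

To prove (ii), fix $(s,w)$. The complex linear combinations of the components of $u$, evaluated at $(s',w+v)$, are exactly the functions
$$f=\cos s'\;f_0(v)+\sin s'\;f_1(v),\qquad f_\sigma(v)=\sum_{\theta\in\Theta_\sigma}c_\theta\exp(i\sqrt2\,v\cdot\xi_\theta),$$
with $4p$ arbitrary coefficients $c_\theta$. Thus $\mathcal O_p\neq\mathbf R^{4p}$ exactly when some $f\ne0$ has zero $p$-jet at $(s',v)=(s,0)$.

This jet vanishes exactly when $\cos s\,f_0+\sin s\,f_1$ has zero $p$-jet and $-\sin s\,f_0+\cos s\,f_1$ has zero $(p-1)$-jet at $0$. Equivalently, $f_0$ and $f_1$ have zero $(p-1)$-jets, and $\cos s\,f_0+\sin s\,f_1$ has zero $p$-jet.

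A sum of the above exponentials has zero $j$-jet at $0$ if and only if $\sum c_\theta e^{il\theta}=0$ for $|l|\le j$. The functions $e^{-il\theta}$, $-p<l\le p$, form an orthogonal basis of the functions on $\Theta_\sigma$. So the condition on the $(p-1)$-jets says that $c_\theta=C_\sigma e^{-ip\theta}$ on $\Theta_\sigma$, for constants $C_0,C_1$.

Since $e^{-2ip\theta}=(-1)^\sigma$ on $\Theta_\sigma$, the two remaining conditions, for $l=\pm p$, read
$$C_0\cos s\pm C_1\sin s=0.$$
They have a nonzero solution if and only if $\sin2s=0$. ∎

## §10. Proof of Theorem 5.1

Take $p=k+3$ and $g=g_u$, with $u$ as in (10). The dimension is $3+4+4p=4k+19$. Lemmas 3.1 and 4.1 give Ricci-flatness, completeness and (a).

For $c\in\mathbf R^3$ and $O\in\mathrm O(4p)$, the map
$$(x,y_r,z)\mapsto(x+c,\ e^{-a_r\cdot c}y_r,\ Oz)\tag{11}$$
pulls $g_{\hat u}$ back to the metric (7) built from $O^{-1}\hat u(\,\cdot+c)$. The kernel $\hat u(x)\cdot\hat u(x')$ is translation invariant, so for each $c$ there is an $O$ with $\hat u(\,\cdot+c)=O\hat u$. The resulting isometries (11), together with the translations in $y$ and $z$, act transitively. Thus $g_{\hat u}$ is homogeneous. It is Ricci-flat by Lemma 3.1.

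Given $x$, Lemma 9.1(i) provides an $O$ such that $O\,\partial^\mu u(x)=\partial^\mu\hat u(x)$ for $|\mu|\le k+2$. The map (11) with this $O$ and $c=0$ matches the $(k+2)$-jets of $g$ and $g_{\hat u}$ at all points over $x$. These jets determine $R,\dots,\nabla^kR$, which proves (b).

By (b), the eigenvalues of the curvature operator are constant. By Lemma 4.1, the positive definite metric
$$g_+=g+2\,g(u,\cdot)\otimes g(u,\cdot)=g-2\,g(\pi\,\cdot,\cdot)$$
is therefore a polynomial tensor expression in $R$ with constant coefficients. So is its inverse, as $1-2\pi$ is an involution. Define
$$Q(X,Z)=\sum_{i=0}^{k+1}g_+\big((\nabla^iR)(\dots,X),\,(\nabla^iR)(\dots,Z)\big).$$
This form is positive semidefinite with kernel $\mathcal K_{k+1}$, and $I=\det(g^{-1}Q)$ is a scalar invariant of order at most $k+1$.

By Lemma 9.1(i), the spaces $\mathcal O_2,\dots,\mathcal O_{k+2}$ have constant dimensions. Lemma 8.1 gives $\mathcal K_{k+1}=\mathcal O_p^\perp$. By Lemma 9.1(ii), $I$ vanishes exactly where $\sin2s=0$. Being real-analytic and nonconstant, $I$ is nonconstant on every nonempty open set. This proves (c). ∎

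## §11. Dimension five, and dimensions greater than six

Let $\varepsilon=\pm1$, let $\varphi(t)$ be a smooth function, and put $h=(\cos\varphi,\sin\varphi)$. In coordinates $t,v,y_1,y_2,z$ define
$$\begin{aligned}
\bar g&=2\,dt\,dv+H\,dt^2+|dy|^2,\qquad H=-6\varepsilon v^2+2h(t)\cdot y,\\
g&=\bar g+\varepsilon\big(dz+2\sqrt2\,t\,dv+2y_1\,dy_2\big)^2.
\end{aligned}\tag{12}$$
The four-dimensional metrics $\bar g$ are due to Plebański and Hacyan [15]. They have the curvature tensor of a symmetric space; cf. [3]. For $\varepsilon=1$, the metrics $g$ belong to the family in [5, §3.2.1].

**The curvature.** Use the frame $L=\partial_v$, $T=\partial_t-\frac12H\partial_v$, $e_i=\partial/\partial y_i$. Here $L,T$ are null and $\bar g(L,T)=1$. The only nonzero $\bar g$-covariant derivatives within this frame are
$$\bar\nabla_TL=-6\varepsilon vL,\qquad \bar\nabla_Te_i=h_iL,\qquad \bar\nabla_TT=6\varepsilon vT-\sum_i h_ie_i.\tag{13}$$
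Up to symmetries, the only nonzero curvature component is $\bar R(T,L,T,L)=6\varepsilon$.

Let $F=2\sqrt2\,dt\wedge dv+2\,dy_1\wedge dy_2$, and let $J$ be the rotation of $\mathcal E=\operatorname{Span}\{e_1,e_2\}$ with $Je_1=e_2$. By (13), the only nonzero components of $\bar\nabla F$, up to skew-symmetry, are
$$(\bar\nabla_TF)(T,e_i)=w_i,\qquad w=2Jh-2\sqrt2\,h,\qquad |w|^2=12.$$

Put $U=\partial_z$, and denote vectors and their lifts orthogonal to $U$ by the same letters. The standard formulae for a metric with a Killing field of constant nonzero length (cf. [1, Chapter 9]) are
$$\begin{aligned}
R(X,Y,Z,W)&=\bar R(X,Y,Z,W)-\tfrac\varepsilon4\big[2F(X,Y)F(Z,W)+F(X,Z)F(Y,W)-F(X,W)F(Y,Z)\big],\\
R(X,Y,Z,U)&=-\tfrac\varepsilon2(\bar\nabla_ZF)(X,Y),\\
R(X,U,Y,U)&=\tfrac14\,\bar g\big(F(X,\cdot),F(Y,\cdot)\big).
\end{aligned}$$
So the nonzero components of $R$, up to symmetries, are
$$\begin{gathered}
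R(e_1,e_2,e_1,e_2)=-3\varepsilon,\qquad R(T,L,e_1,e_2)=-2\sqrt2\,\varepsilon,\\
R(T,e_1,L,e_2)=-R(T,e_2,L,e_1)=-\sqrt2\,\varepsilon,\\
R(T,U,L,U)=-2,\qquad R(e_i,U,e_i,U)=1,\qquad R(T,e_i,T,U)=-\varepsilon w_i/2.
\end{gathered}\tag{14}$$
Contracting, we get $\operatorname{Ric}=-2\varepsilon g$. Rotating $e_1,e_2$ so that $w=\sqrt{12}\,e_1$ makes all the components constant. Hence $g$ is Einstein and curvature-homogeneous.

**Diagonalizability.** By (14), the bivector space is the direct sum of four invariant subspaces:

| Basis | Curvature operator |
|---|---|
| $e_1\wedge U,\ e_2\wedge U$ | $\varepsilon\operatorname{Id}$ |
| $T\wedge L,\ e_1\wedge e_2$ | characteristic polynomial $\tau^2+3\varepsilon\tau+8$ |
| $T\wedge e_1,\ T\wedge e_2,\ L\wedge U$ | characteristic polynomial $(\tau^2+2)(\tau+2\varepsilon)$ |
| $T\wedge U,\ L\wedge e_1,\ L\wedge e_2$ | characteristic polynomial $(\tau^2+2)(\tau+2\varepsilon)$ |

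In the last two cases the matrix is block triangular, and $w$ enters only its off-diagonal block. All three polynomials have simple roots, so $R$ is complex-diagonalizable.

For $d\ge2$, take the product of $g$ with a $d$-dimensional space of constant curvature $-2\varepsilon/(d-1)$ and any signature. The product is again Einstein and curvature-homogeneous, with a complex-diagonalizable curvature operator. The additional eigenvalues are $0$ and $-2\varepsilon/(d-1)$.

**Local invariants.** Both for $g$ and for these products, the eigenspace for the eigenvalue $\varepsilon$ is $\mathcal E\wedge U$. It determines $\pm U$ and $\mathcal E$. For $X$ orthogonal to $\mathcal E$ and $U$, and for $e\in\mathcal E$, (14) gives
$$R(X,e,X,U)=-\tfrac\varepsilon2\,dt(X)^2\,g(w,e).$$
Since $|w|^2=12$, the curvature determines $dt$ and $w$ up to sign. By (13), for such $X$ the $\mathcal E$-component of $\nabla_Xw$ is $\varphi'(t)\,dt(X)\,Jw$.

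Consequently, a local isometry between the metrics built from $\varphi$ and $\tilde\varphi$ satisfies
$$\tilde t=\pm t+\text{const},\qquad \tilde\varphi'(\tilde t)^2=\varphi'(t)^2.$$
The metric is thus not locally homogeneous when $(\varphi')^2$ is nonconstant. Moreover, this function is a local invariant, up to translations and reflections of $t$.

The metric (12) has index $1$ or $2$. In dimension $n=5+d$ the products realize all indices $1,\dots,n-3$. Allowing an overall sign change, we obtain Theorem 6.1 for $n=5$ and for $n\ge7$.

## §12. Dimension six

Let $\alpha=(3,1)$, $\alpha_1=(3,3)$ and $\alpha_2=(3,-5)$, viewed also as constant vector fields on $\mathbf R^2$. Given signs $\varepsilon_1,\varepsilon_2$ and a positive function $f(t)$, set, for $x\in\mathbf R^2$,
$$g=|dx|^2+e^{2\alpha\cdot x}\big(2\,dt\,dv+2f(t)y_1\,dt^2\big)+\sum_{r=1}^2\varepsilon_re^{2\alpha_r\cdot x}dy_r^2.\tag{15}$$
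This is a wave on an Einstein solvmanifold, of the kind considered in [13]. We use the frame consisting of $\partial_1,\partial_2$ and
$$L=e^{-\alpha\cdot x}\partial_v,\qquad T=e^{-\alpha\cdot x}(\partial_t-fy_1\partial_v),\qquad Y_r=e^{-\alpha_r\cdot x}\partial/\partial y_r.$$
To $E=L,T,Y_1,Y_2$ assign the weights $\alpha_E=\alpha,\alpha,\alpha_1,\alpha_2$. Then $\sum\alpha_E=(12,0)$ and $\sum\alpha_E\otimes\alpha_E=36\operatorname{Id}$.

**The curvature.** If $f$ is replaced by $0$, then §2 applies. The connection matrices in our frame are $\Gamma_{\partial_i}=0$ and $\Gamma_E=\alpha_E\wedge E$. For $X\in\mathbf R^2$, the curvature operator is
$$R^0(X\wedge E)=-(\alpha_E\cdot X)\,\alpha_E\wedge E,\qquad R^0(E\wedge E')=-(\alpha_E\cdot\alpha_{E'})\,E\wedge E',\qquad R^0(\partial_1\wedge\partial_2)=0.$$
By (3), the Einstein constant is $-36$.

For general $f$, the only additional bracket is $[T,Y_1]=\rho L$, where $\rho=fe^{-\alpha_1\cdot x}$. The only change in the connection is the addition of $\varepsilon_1\rho\,Y_1\wedge L$ to $\Gamma_T$; indeed, the resulting connection is metric and torsion-free. Substituting in
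$$R(X,Y)=Y\Gamma_X-X\Gamma_Y-[\Gamma_X,\Gamma_Y]+\Gamma_{[X,Y]},$$
we find that $R-R^0$ vanishes on all frame bivectors except for
$$(R-R^0)(\partial_2\wedge T)=2\varepsilon_1\rho\,Y_1\wedge L,\qquad (R-R^0)(Y_1\wedge T)=2\rho\,\partial_2\wedge L.$$
So there is a single new component, $R(\partial_2,T,Y_1,T)=2\rho$, and it does not contribute to the Ricci tensor. Replacing $T,L$ by $T'=\rho^{-1/2}T$ and $L'=\rho^{1/2}L$ makes all components constant. Hence $g$ is Einstein and curvature-homogeneous.

**Diagonalizability.** The spaces
$$\operatorname{Span}\{\partial_1\wedge T,\ \partial_2\wedge T,\ Y_1\wedge L\},\qquad \operatorname{Span}\{Y_1\wedge T,\ \partial_1\wedge L,\ \partial_2\wedge L\}$$
are invariant. On each of them $R$ is block triangular, with the distinct eigenvalues $0$, $-|\alpha|^2=-10$ and $-\alpha\cdot\alpha_1=-12$. The remaining frame bivectors span an invariant complement on which $R=R^0$ is diagonalizable.

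**Local invariants.** The tensor $R_{acde}R_b{}^{cde}$ is the same for $R$ as for $R^0$. Indeed, the term quadratic in $R-R^0$ vanishes since $L$ is null. The mixed term can have only a $(T,T)$ component, as one sees by rescaling $T$ and $L$ inversely. That component is zero because the mixed term changes sign under $Y_1\mapsto-Y_1$.

As an endomorphism, this tensor equals $72|\alpha_E|^2$ on each $E$, and $2\sum|\alpha_E|^2\alpha_E\otimes\alpha_E$ on $\mathbf R^2$. Its eigenvalues are therefore $720$ on $\operatorname{Span}\{T,L\}$, $1296$ on $Y_1$, $2448$ on $Y_2$, and $1680\pm192\sqrt{13}$ on $\mathbf R^2$.

Consider a local isometry between the metrics built from $f$ and $\tilde f$. It preserves $\operatorname{Span}\{T,L\}$ and $\pm Y_r$, hence also $\nabla_{Y_r}Y_r=-\varepsilon_r\alpha_r$. So $\tilde x=x+\text{const}$. The restriction of $R(\partial_2,\cdot,Y_1,\cdot)$ to $\operatorname{Span}\{T,L\}$ then determines the pair $(T',L')$ up to a common sign. Thus the isometry preserves, up to a common sign,
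$$\vartheta=g(L',\cdot)=f^{1/2}e^{(\alpha-\alpha_1/2)\cdot x}dt,\qquad \iota=g(\nabla_{T'}L',T')=\tfrac12f'f^{-3/2}e^{(\alpha_1/2-\alpha)\cdot x}.$$
The invariant $\iota^2$ is nonconstant wherever $f'\ne0$. So $g$ is not locally homogeneous when $f$ is nonconstant.

The form $2\iota\vartheta=d\log f$ is preserved as well, which makes $\tilde f(\tilde t)$ a constant multiple of $f(t)$. Invariance of $\vartheta^2$ now shows that $\tilde t$ is an affine function of $t$. Hence $f$ is a local invariant, up to constant factors and affine changes of $t$.

The signs $\varepsilon_1,\varepsilon_2$ and an overall sign change give all indefinite signatures in dimension six. This completes the proof of Theorem 6.1. ∎
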